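\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=24mm,vmargin=21mm,headheight=14pt]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[unicode,colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\numberwithin{equation}{section}
\title[Boundaries of polyhedral spaces]{Boundaries of polyhedral Alexandrov spaces:\\a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Lebedeva and Vorobyeva that a lower curvature bound $\kappa$ passes from an $M_\kappa$-polyhedral space to the components of its boundary.
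The main step, the bound $2\pi$ for the perimeter of a two-dimensional link, is obtained by varying a single extremal chord.
\end{abstract}
\maketitle

\section{Introduction}

According to the boundary conjecture~\cite[\S~13.4]{BGP}, a lower curvature bound of an Alexandrov space should also hold for the intrinsic metric of its boundary.
The known cases include convex bodies in Riemannian manifolds (Alexander, Kapovitch, and Petrunin~\cite{AKPconvex}), leaf spaces (Grove, Moreno, and Petersen~\cite{GMP}), and convex bodies in smoothable spaces (Lebedeva~\cite{Lebedeva}).

Lebedeva and Vorobyeva~\cite{LV} recently settled the polyhedral case, and the purpose of this note is to give a simpler proof of their result.
Let $M_\kappa$ be the model space of curvature $\kappa$.
A complete length space is \emph{$M_\kappa$-polyhedral} (\emph{spherical polyhedral} if $\kappa=1$) if it has a locally finite triangulation by isometrically embedded simplices of $M_\kappa$.

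\begin{theorem}[Boundary theorem {\cite[Theorem~1.1]{LV}}]\label{thm:main}
If $P$ is an $M_\kappa$-polyhedral Alexandrov space of dimension $n\ge2$ and $\curv P\ge\kappa$, then the intrinsic length metric of every component of $\partial P$ is complete and has curvature at least $\kappa$.
\end{theorem}

As in~\cite{LV}, the theorem is reduced to two statements about spherical polyhedral spaces of curvature at least $1$: the boundary is connected in dimensions at least two, and its length is at most $2\pi$ in dimension two.

The difficulty lies in the second statement.
The proof in~\cite{LV} recognizes the surface as a disk by the Gauss--Bonnet formula and the classification of surfaces.
It then removes the cone points by repeatedly inserting triangles, develops the result onto a convex spherical polygon, and applies Crofton's formula.
The bound itself goes back to Toponogov~\cite{T59,T63}, whose argument for closed geodesics combines triangle comparison with planar topology.
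Other versions have been derived from uniformization and elliptic equations~\cite{HW}, from Alexandrov's realization theorem~\cite{Borisenko}, and from the gradient exponential map and a homological argument~\cite[3.3.5]{Petrunin}.

We use none of these results.
Instead, we choose two boundary points that minimize a ratio of chord to arc.
By first variation, the boundary has no corners at these points and meets the chord at equal angles.
A neighborhood of the chord therefore unfolds to a mirror-symmetric piece of the sphere.
There the height above the mirror satisfies $h''=-h$ along the boundary, and this contradicts minimality if the perimeter exceeds $2\pi$.

For the rest of the proof we need only Milka's description of lower curvature bounds in terms of links, and the bound $2\pi$ for the perimeter of a triangle.
In particular, Perelman's doubling theorem and the theory of extremal subsets, both used in~\cite{LV}, are not required.

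\section{The boundary theorem}\label{sec:boundary}

Any three points of an Alexandrov space of curvature at least $1$ and dimension at least two satisfy
\begin{equation}\label{eq:triangle}
 d(x,y)+d(y,z)+d(z,x)\le2\pi;
\end{equation}
in particular, the diameter is at most $\pi$~\cite[\S~10.4]{BBI}.

The link $\Lk_P\sigma$ of a simplex $\sigma$ is the finite spherical complex of directions normal to $\sigma$.
If $P$ is an $n$-dimensional polyhedral Alexandrov space, the inductive definition of $\partial P$ gives the union of the $(n-1)$-simplices that lie in exactly one $n$-simplex.
Hence, for any union $A$ of components of $\partial P$,
\begin{equation}\label{eq:links}
 \Lk_A\sigma=\partial\Lk_P\sigma\ne\varnothing
 \qquad\text{if }\sigma\subset A\text{ and }\dim\sigma\le n-2.
\end{equation}

The following criterion is classical; see~\cite{Milka} and~\cite[Chapter~12]{AKP}.
We recall the proof to make clear that it covers locally finite triangulations.

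\begin{lemma}[Milka's criterion]\label{lem:criterion}
An $M_\kappa$-polyhedral space $P$ of dimension $n\ge2$ has curvature at least $\kappa$ if and only if
\begin{enumerate}
\item[(a)] every simplex lies in an $n$-simplex, and every $(n-1)$-simplex lies in at most two;
\item[(b)] the link of every $(n-2)$-simplex is a segment of length at most $\pi$ or a circle of length at most $2\pi$;
\item[(c)] the links of all simplices of smaller dimension are connected.
\end{enumerate}
In this case the links in \textup{(c)} are spherical polyhedral spaces of curvature at least $1$.
\end{lemma}
\begin{proof}
A space of directions of an $n$-dimensional Alexandrov space is a connected $(n-1)$-dimensional Alexandrov space of curvature at least $1$ and diameter at most $\pi$~\cite[\S~7]{BGP}.
Since links are iterated spaces of directions at vertices, this gives necessity and the last assertion.

Conversely, assume (a)--(c).
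Each vertex link has curvature at least $1$ and diameter at most $\pi$: for $n=2$ this is (b), and for $n\ge3$ the link inherits (a)--(c), so induction and~\eqref{eq:triangle} apply.
The $\kappa$-cone over such a space has curvature at least $\kappa$~\cite[Theorem~11.6(a)]{AKP}, and $P$ is locally isometric to these cones.
Finally, in a complete length space a local lower curvature bound is global~\cite[Theorem~8.31]{AKP}.
\end{proof}

\begin{lemma}\label{lem:connected}
A compact spherical polyhedral space $X$ with $\curv X\ge1$ and $\dim X\ge2$ has at most one boundary component.
\end{lemma}
\begin{proof}
Otherwise $\partial X=A\sqcup B$ for two nonempty subcomplexes at distance $r>0$.
Subdivide $X$ barycentrically and glue two copies along $A$.
The result $X'$ is spherical polyhedral, because the folding map $X'\to X$ preserves lengths and so the simplices stay isometrically embedded.

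Only the links of simplices in $A$ change.
In codimension one, a point becomes two points.
In higher codimension, by~\eqref{eq:links}, the link is doubled along its nonempty boundary.
It thus stays connected, and a segment of length at most $\pi$ becomes a circle of length at most $2\pi$.
By Lemma~\ref{lem:criterion}, $\curv X'\ge1$.

Now $\partial X'$ consists of two copies of $B$.
They are at least $2r$ apart, since a path between them crosses $A$.
Repeating the construction, we obtain $2^jr\le\pi$ for all $j$, which is absurd.
\end{proof}

\begin{proposition}[Perimeter bound]\label{prop:perimeter}
If $Q$ is a compact two-dimensional spherical polyhedral space with $\curv Q\ge1$ and $\partial Q\ne\varnothing$, then $\partial Q$ is a circle of length $L\le2\pi$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:criterion}, $Q$ is a surface whose total angle is at most $2\pi$ at interior points and at most $\pi$ at boundary points.
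Call a point \emph{regular} if equality holds.
At each of its inner points, a minimizing geodesic has two directions at angle $\pi$.
Hence these points are regular, and if one of them lies on $\partial Q$, then the whole geodesic runs along $\partial Q$.

We may assume that $Q$ is oriented, since otherwise its orientation cover satisfies (a)--(c) and has a boundary twice as long.
By Lemma~\ref{lem:connected}, $\partial Q$ is one circle.
Let $\gamma\colon\R\to\partial Q$ be its $L$-periodic unit-speed parametrization, with $Q$ on the left.

\smallskip\noindent\emph{The chord.}
Suppose that $L>2\pi$, and fix $k$ with $2\pi/L<k<1$.
The function
\[
 \varphi(s)=\cos\bigl(\tfrac k2(s-\tfrac L2)\bigr)
\]
is positive on the interval $I=\{s:|s-L/2|<\pi/k\}$ and vanishes at its ends, which lie in $(0,L)$.
Consider the ratio
\begin{equation}\label{eq:ratio}
 \frac{\sin\bigl(\frac12\,d(\gamma(a),\gamma(b))\bigr)}{\varphi(b-a)},
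 \qquad b-a\in I.
\end{equation}
It is invariant under $(a,b)\mapsto(a+L,b+L)$, and its numerator is bounded away from zero.
It therefore attains a minimum $\mu>0$ at some pair $(a,b)$.
Join $x=\gamma(a)$ to $y=\gamma(b)$ by a minimizing geodesic $[xy]$.

Note that $d(x,y)<\pi$.
Otherwise, by~\eqref{eq:triangle}, every point $z$ lies on a minimizing geodesic from $x$ to $y$.
Taking $z$ inside each of the two boundary arcs from $x$ to $y$, we see that both arcs are minimizing, so $L=2\pi$.

\smallskip\noindent\emph{First variation.}
Let $\alpha_+$ and $\alpha_-$ be the angles at $x$ between $[xy]$ and the forward and backward directions of $\gamma$.
Define $\beta_\pm$ at $y$ in the same way, using $[yx]$.
The total angles at $x$ and $y$ are
\[
 \alpha_++\alpha_-\le\pi,\qquad \beta_++\beta_-\le\pi.
\]
Shifting $a$ and $b$ by the same amount does not change the denominator of~\eqref{eq:ratio}.
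Minimality and the first variation inequality, applied to the two halves of $[xy]$, give
\[
 d(x,y)\le d(\gamma(a\pm t),\gamma(b\pm t))
 \le d(x,y)-t(\cos\alpha_\pm+\cos\beta_\pm)+o(t),\qquad t\downarrow0.
\]
Consequently,
\[
 \alpha_++\beta_+\ge\pi,\qquad \alpha_-+\beta_-\ge\pi.
\]
Comparing sums, we find that all four angle inequalities are equalities.
Thus $x$ and $y$ are regular, and $\alpha_+=\beta_-$.

\smallskip\noindent\emph{Second variation.}
Every point of $[xy]$ is now regular, so a thin neighborhood of $[xy]$ unfolds into the unit sphere $\Sph^2\subset\R^3$.
The chord becomes a great-circle arc $[\tilde x\tilde y]$.
For small $|t|$, the curves $\gamma(a+t)$ and $\gamma(b-t)$ become unit-speed great-circle arcs $\tilde x(t)$ and $\tilde y(t)$.
They leave $[\tilde x\tilde y]$ at the equal angles $\alpha_+$ and $\beta_-$.
Unless they are tangent to it, both point to its right side, because $Q$ lies to the left of $\gamma$.
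Hence they are exchanged by the reflection of $\R^3$ that exchanges $\tilde x$ and $\tilde y$.
If $\nu$ is the unit vector in the direction of $\tilde x-\tilde y$, it follows that
\[
 h(t):=\sin\bigl(\tfrac12\,d_{\Sph^2}(\tilde x(t),\tilde y(t))\bigr)
 =\tfrac12|\tilde x(t)-\tilde y(t)|=\langle\tilde x(t),\nu\rangle .
\]
In particular, $h''=-h$.

Since $d(x,y)<\pi$, the shortest arc $[\tilde x(t)\tilde y(t)]$ depends smoothly on $t$.
For small $|t|$ it stays in the unfolded neighborhood, because $[xy]$ either runs along $\partial Q$ or meets it only at $x$ and $y$, transversally.
It thus gives a path of the same length in $Q$ from $\gamma(a+t)$ to $\gamma(b-t)$.
By the definition of $\mu$,
\[
 h(t)\ge g(t):=\mu\,\varphi(b-a-2t),
\]
with equality at $t=0$.
But $g''=-k^2g$, so
\[
 0\le(h-g)''(0)=(k^2-1)\,h(0)<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
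Let $Y$ be a component of $\partial P$; it is a closed connected subcomplex.
Its intrinsic metric satisfies $d_Y\ge d$, with equality on each simplex of $Y$.
By local finiteness, all points of $Y$ that are sufficiently $d$-close to a given $p\in Y$ share a simplex of $Y$ with $p$, so $d_Y(p,\cdot)=d(p,\cdot)$ at these points.
Hence the two metrics have the same convergent sequences in $Y$.
As a $d_Y$-Cauchy sequence is $d$-Cauchy, $d_Y$ is complete.
Thus $(Y,d_Y)$ is an $M_\kappa$-polyhedral space, and it is a union of $(n-1)$-simplices.

By~\eqref{eq:links} and Lemma~\ref{lem:criterion}(b), the link in $P$ of an $(n-2)$-simplex of $Y$ is a segment.
Such a simplex therefore lies in exactly two $(n-1)$-simplices of $Y$.

For $n=2$, this shows that $Y$ is a line or a circle, which suffices if $\kappa\le0$.
If $\kappa>0$, rescale so that $\kappa=1$.
Then $P$ is bounded by~\eqref{eq:triangle}, hence compact by the Hopf--Rinow theorem.
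By Proposition~\ref{prop:perimeter}, $Y$ is a circle of length at most $2\pi$.
So $\curv Y\ge1$, even under the convention that imposes the diameter bound in dimension one.

For $n\ge3$, we apply Lemma~\ref{lem:criterion} to $Y$.
Condition (a) has just been checked.
If $\sigma\subset Y$ and $\dim\sigma\le n-3$, then $\Lk_P\sigma$ is a compact spherical polyhedral space of curvature at least $1$ and dimension $n-1-\dim\sigma\ge2$.
By~\eqref{eq:links}, its boundary is $\Lk_Y\sigma$.
Hence Proposition~\ref{prop:perimeter} gives (b), Lemma~\ref{lem:connected} gives (c), and $\curv Y\ge\kappa$.
\end{proof}

\medskip
The reduction to connectedness and the perimeter bound comes from~\cite{LV}, which in turn draws on Vorobyeva's bachelor's thesis.
Our proof of Lemma~\ref{lem:connected} is a variant of the gluing argument in~\cite[Lemma~2.1]{LV}.
The ratio~\eqref{eq:ratio} is modeled on the chord--arc method for curve shortening flow, introduced by Huisken~\cite{Huisken}, refined by Andrews and Bryan~\cite{AB}, and used on the sphere by Bryan, Langford, and Zhu~\cite{BLZ}.
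We are not aware of an earlier application of this method to the perimeter bound.

\medskip
\noindent\textbf{Use of AI.}
This note, including its proofs, was written by Claude (Anthropic).

\end{document}
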